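\documentclass[notitlepage,reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{df}[lem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\n}{\nabla}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\title{\bf Fundamental groups of manifolds with positive $\sigma_k$--curvature\\ near the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\parindent=0pt
\parskip=4pt
\maketitle

\begin{center}{\bf Abstract}\end{center}

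We prove that a compact $n$--dimensional manifold with a $k$--admissible metric of constant scalar curvature has virtually free fundamental group, provided $0<n-2k\le c\sqrt n/(\log n)^2$. The scalar curvature may also vary within a controlled ratio, and nothing is assumed on the Weyl tensor. The range is optimal up to the logarithmic factor, and nonabelian free groups occur with bounded ratio. The result follows from a theorem on Ricci curvature which is almost independent of the dimension: if $Ric\ge-\delta g$ and the second Ricci eigenvalue is at least $C(\log n)^2\delta>0$, then the fundamental group is virtually free.

\medskip
\centerline{\bf AMS subject classification: 53C20, 53C21, 58J35, 58J65}

\section{Introduction and statement of the result}

This paper concerns the topology of the manifolds on which the $\sigma_k$--Yamabe problem can be posed. Let $(M,g)$ be a compact connected Riemannian manifold without boundary, of dimension $n\ge3$, with Schouten tensor
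$$A_g:=\tfrac1{n-2}\big(Ric_g-\tfrac1{2(n-1)}R_g\,g\big).$$
Its $\sigma_k$--curvature is the $k$--th elementary symmetric function of the eigenvalues of $g^{-1}A_g$. The metric is {\em $k$--admissible} if these eigenvalues lie everywhere in the convex cone $\Gamma_k^+:=\{\sigma_1>0,\dots,\sigma_k>0\}$. The $\sigma_k$--Yamabe problem asks for a metric of constant $\sigma_k$--curvature conformal to a given $k$--admissible one. We refer to \cite{stw}, and to the recent work of Chen, Gao and Wu \cite{cgw}, for the existence theory.

Much less is known about which manifolds carry $k$--admissible metrics. For $2k\ge n$ such metrics have positive Ricci curvature, by Guan, Viaclovsky and Wang \cite{gvw}, so $\pi_1(M)$ is finite. For $2k<n$ connected sums become available. Guan, Lin and Wang \cite{glw} showed that they preserve $k$--admissibility, and Catino and Mazzieri \cite{cm} carried out the construction for non degenerate metrics of constant $\sigma_k$--curvature. Starting from $\Sp^1\times\Sp^{n-1}$ and from manifolds with finite fundamental group, one obtains in this way {\em virtually free} groups, that is, groups with a free subgroup of finite index.

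It is natural to ask whether other groups can occur just above the critical dimension $n=2k$. For $(n,k)=(3,1)$ they cannot, by the work of Schoen and Yau and of Gromov and Lawson, see \cite{gl}. For $k=2$ and $n\ge6$ every finitely presented group occurs, by Botvinnik and Labbi \cite{bl}. For $2\le k<n/2$, the published restrictions known to us either follow from positive scalar curvature or require local conformal flatness \cite{chy,gonzalez,glw}. Our main result reads:

\begin{thm}\label{main}
There is an absolute constant $c>0$ with the following property. Let $(M,g)$ be a compact $n$--dimensional $k$--admissible manifold with $2\le 2k<n$ and
\begin{equation}\label{hyp}
(n-2k)\,\frac{\max_M R_g}{\min_M R_g}\ \le\ c\,\frac{\sqrt n}{(\log n)^2}.
\end{equation}
Then $\pi_1(M)$ is virtually free.
\end{thm}

For a $k$--admissible solution of $\sigma_k(g^{-1}A_g)=2^{-k}\binom nk$, Maclaurin's inequality gives $R_g\ge n(n-1)$. In this case \eqref{hyp} follows from an upper bound on $R_g$ alone.

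Theorem \ref{main} is a consequence of a statement on the eigenvalues $\lambda_1\le\dots\le\lambda_n$ of the Ricci tensor.

\begin{thm}\label{ricci}
There is an absolute constant $C$ with the following property. If a compact manifold of dimension $n\ge3$ satisfies $\lambda_1\ge-\delta$ and $\lambda_2\ge C(\log n)^2\delta$ for some constant $\delta>0$, then its fundamental group is virtually free.
\end{thm}

No bound is imposed on the sectional curvature, the volume or the diameter. In Section \ref{obstr} we show that surface groups occur, with constant scalar and $\sigma_k$--curvature, as soon as $n-2k>\sqrt n$. We also show that nonabelian free groups occur under \eqref{hyp}.

The closest earlier result we know is due to Cucinotta and Mondino \cite{cumo}. In a fixed dimension, they show that almost nonnegative Ricci curvature and a positive lower bound on $\lambda_1+\lambda_2$ force a manifold to be close to a one--dimensional one. Their proof uses Ricci limit spaces, and the smallness required depends on $n$. This does not apply to $\Gamma_k^+$, which only provides a ratio $\lambda_2/\delta$ of order $\sqrt n/(n-2k)$. Moreover, Example 2 below shows that in this regime the universal cover can branch like a tree. Virtual freeness is also the conclusion considered by Ramachandran and Wolfson \cite{rw} in connection with the weaker condition $\lambda_1+\lambda_2>0$.

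Theorem \ref{main} has two limitations. First, we have not been able to remove the ratio $\max R_g/\min R_g$ from \eqref{hyp}, so connected sums with very thin necks are not covered. Second, $c$ is small and we do not compute it. The theorem therefore has content only in large dimension, and says nothing about $(n,k)=(5,2)$.

We now describe the strategy of the proof. On the universal cover $X$ we use the entropy of the heat kernel as a height function, and we call a point {\em slow} or {\em fast} according to the rate at which Brownian motion gains height. At a fast point, the bound on $\lambda_2$ forces functions with bounded gradient and Laplacian to have very small gradient.

If $\pi_1(M)$ is not virtually free, $X$ carries a Lipschitz harmonic function $u$ with zero flux through every compact hypersurface. A point where $|\n u|$ is maximal must be slow, and we show that it lies on a long neck. We wrap this neck once around a circle and extend the resulting map to all of $X$, from the top height downwards. Since $X$ is simply connected, the map lifts to a real function, whose level sets are compact and cut the neck. The flux of $u$ through them is positive, which is a contradiction.

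Several ingredients are borrowed. The link between entropy and harmonic functions goes back to \cite{kai}, see also \cite{bdky}. The formulas for the gradient and the Laplacian of the pointed entropy are static versions of those in \cite{bamler}. We use $u$ as an almost splitting function, in the spirit of \cite{cc}. Lipschitz harmonic functions on groups appear in \cite{st}, and harmonic functions detect splittings in Gromov's proof of Stallings' theorem \cite{kap}.

The paper is organized as follows. In Section \ref{alg} we deduce Theorem \ref{main} from Theorem \ref{ricci}. Section \ref{ent} contains the entropy estimates. In Section \ref{lin} we study fast points and construct the neck. In Section \ref{nonlin} we build the circle valued map and conclude. Section \ref{obstr} is devoted to the examples.

\section{Ricci curvature of $k$--admissible metrics}\label{alg}

\begin{lem}\label{cone}
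If $g$ is $k$--admissible and $0<n-2k\le\sqrt n/10$, then at every point
$$\lambda_1\ge-2(n-2k)\,n^{-2}R_g\qquad\hbox{and}\qquad\lambda_2\ge\tfrac12\,n^{-3/2}R_g .$$
\end{lem}

\begin{proof}
Notice that $n\ge100$. The first inequality follows from the bound $Ric_g\ge\frac{2k-n}{2n(k-1)}R_g\,g$ of \cite{gvw}.

For the second one, average the two smallest eigenvalues of $A_g$, and separately the remaining ones. By convexity we obtain a point of $\Gamma_k^+$, which after scaling is $(a,a,1,\dots,1)$ with $a\le1$. Its $\sigma_k$ is a positive multiple of
$$(n-k+ak)^2-(n-k)-a^2k .$$
This stays positive as $a$ increases to $1$, so $n-k+ak>\sqrt{n-k}$. Hence
$$\tfrac12(\lambda_1+\lambda_2)=n(1+a)-2\ge\sqrt{2n}-2(n-2k)-2\ge\sqrt n,$$
while $R_g\le2n^2$.
\end{proof}

For small $c$, condition \eqref{hyp} allows us to apply Lemma \ref{cone}, and then Theorem \ref{ricci} with $\delta=2(n-2k)n^{-2}\max R_g$. Thus Theorem \ref{main} follows from Theorem \ref{ricci}.

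\section{Entropy of the heat kernel}\label{ent}

We prove Theorem \ref{ricci} by contradiction. After scaling, we are given compact manifolds $M_j$ of dimension $n_j$, whose fundamental groups are not virtually free, such that
\begin{equation}\label{seq}
\lambda_1\ge-\delta_j,\qquad\lambda_2\ge K_j,\qquad0<\delta_j\to0,\qquad K_j/(\log n_j)^2\to\infty .
\end{equation}
We drop the index $j$ and work on the universal cover $X$. It is noncompact and has bounded geometry, which justifies the integrations by parts below.

The letter $C$ and the symbol $O(\cdot)$ stand for absolute constants. All auxiliary parameters are fixed before $j\to\infty$, and all statements are meant for large $j$. The symbol $o(1)$ refers to this limit, uniformly on $X$. Times range in bounded intervals, except in the resolvent $G:=(1-\Delta)^{-1}=\int_0^\infty e^{-t}P_t\,dt$, whose tail is harmless.

Set $Ric^+:=Ric+\delta g$. Then $Ric^+\ge K(g-e_1\otimes e_1)$, where $e_1$ is a unit eigenvector for $\lambda_1$. For every symmetric tensor $J\ge0$ and every vector $Y$ it follows that
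\begin{equation}\label{rank}
Ric^+\!\cdot J\ge K(\tr J-\|J\|_{op}),\qquad
|Y|^2\tr J-J(Y,Y)\le\tfrac2K\big(|Y|^2Ric^+\!\cdot J+\tr J\,Ric^+(Y,Y)\big).
\end{equation}
It suffices to check the second inequality for $J=Z\otimes Z$. There it follows from $|Y\wedge Z|\le|Y||Z^\perp|+|Y^\perp||Z|$, where $\perp$ is the projection onto $e_1^\perp$.

\subsection{Standard inequalities}

Let $P_t=e^{t\Delta}$, let $p_t$ be the heat kernel and set $\mu_x^t:=p_t(x,\cdot)\,d\!\vol$. We write $B_t$ for the diffusion generated by $\Delta$, started at the point under discussion. We denote by $W_1$ the Kantorovich distance, by $\KL$ the relative entropy, and by $\|\cdot\|\in[0,1]$ the total variation distance.

The bound $Ric\ge-\delta g$ has the following consequences, none of which involves the dimension \cite{bgl,wang}. First,
\begin{equation}\label{poin}
|\n P_tf|\le e^{\delta t}P_t|\n f|,\qquad
2te^{-2\delta t}|\n P_tf|^2(x)\le\operatorname{Var}f(B_t)\le2te^{2\delta t}\,\E|\n f|^2(B_t).
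\end{equation}
Second, for $1$--Lipschitz $f$ and every probability measure $\nu$,
\begin{equation}\label{conc}
\PP\big(|f(B_t)-\E f(B_t)|\ge r\big)\le2e^{-r^2/5t},\qquad W_1(\nu,\mu_x^t)^2\le5t\,\KL(\nu\,|\,\mu_x^t).
\end{equation}
Third, Wang's Harnack inequality gives $(P_1f)^2(x)\le e^{d(x,y)^2}P_1f^2(y)$. Integrating along an optimal coupling, we get for every Borel set $A$ and every $\varepsilon>0$
\begin{equation}\label{contig}
(P_1\nu)(A)\le\varepsilon+e^{W_1(\nu,\nu')^2/\varepsilon^2}\,(P_1\nu')(A)^{1/2}.
\end{equation}
Finally, if $(\partial_t+\Delta)f=0$, Bochner's formula reads
\begin{equation}\label{boch}
\tfrac d{dt}\,\E|\n f|^2(B_t,t)=2\,\E\big(|\n^2f|^2+Ric(\n f,\n f)\big)(B_t,t).
\end{equation}

\subsection{The pointed entropy}

With $Y:=\n\log p_t(x,\cdot)$, we define
$$H_t(x):=-\E\log p_t(x,B_t),\qquad q_t(x):=\partial_tH_t(x)=\E|Y|^2(B_t),$$
$$e_t(x):=\E\big(|\n Y|^2+Ric^+(Y,Y)\big)(B_t).$$
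These functions descend to $M$, and $H_t$ increases strictly to $+\infty$. One has $\partial_tq_t=-2e_t+2\delta q_t$ and $e_t\ge q_t^2/n$. Moreover $\mu_x^t$ is transported by the vector field $-Y$. Hence
\begin{equation}\label{q}
e^{-2\delta t}q_t\ \hbox{ is nonincreasing},\qquad q_t\le\tfrac n{2t}+n\delta,\qquad W_1(\mu_x^t,\mu_x^{t'})\le\int_t^{t'}\!\sqrt{q_r(x)}\,dr .
\end{equation}

We also differentiate with respect to the base point. Let $\rho_t(y,\cdot)$ be the heat kernel, or an average of its time translates. Its {\em Fisher tensor} is $J:=\int\rho\,\n_y\log\rho\otimes\n_y\log\rho$, the integral being in the second variable. Direct computation gives
\begin{equation}\label{fisher}
(\partial_t-\Delta_y)\Big(-\!\int\rho\log\rho\Big)=\tr J,\qquad
(\partial_t-\Delta_y)\tr J=-2\!\int\rho\,|\n_y^2\log\rho|^2-2\,Ric\cdot J .
\end{equation}
We write $I_t$ for the Fisher tensor of $p_t$, and we set $t_*:=K^{-1/2}$. By \eqref{seq}, $t_*\log n\to0$ and $Kt_*/\log n\to\infty$.

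\begin{lem}\label{entropy}
Let $s\ge t_*$ and $\gamma:=e^{4\delta s}$. Then $\tr I_s\le2/s$ and $|\n H_s|^2\le\gamma q_s$. Moreover, for all $x$ and $t>0$,
\begin{gather}
\E\KL(\mu_{B_t}^s\,|\,\mu_x^{t+s})\le2\log(1+t/s),\label{kl}\\
\E\,|H_s(B_t)-H_{t+s}(x)|\le2\sqrt{t\,q_{t+s}(x)}+2\log(1+t/s),\label{H}\\
\E\Big(|Y+\n H_s|^2+\big(\gamma q_s-|\n H_s|^2\big)\Big)(B_t)\le q_t(x)-(2-\gamma)\,q_{t+s}(x)+4/s.\label{drift}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{poin}, $\|I_t\|_{op}\le e^{2\delta t}/2t$. Thus on $[s/2,s]$, \eqref{fisher} and \eqref{rank} give
$$(\partial_t-\Delta)\tr I\le-2(K-\delta)\tr I+(2+o(1))K/s.$$
By the maximum principle on $M$, $\tr I_s\le(1+o(1))(1+ne^{-(K-\delta)s})/s\le2/s$.

The derivative of $H_s$ along a unit vector $\xi$ is minus the covariance of $\partial_\xi\log p_s$ and $\log p_s$. Their variances are at most $e^{2\delta s}/2s$ and $2se^{2\delta s}q_s$. This proves the bound on $\n H_s$.

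By \eqref{fisher}, the left hand side of \eqref{kl} equals
$$H_{t+s}(x)-\E H_s(B_t)=\int_0^t\E\tr I_{t+s-r}(B_r)\,dr,$$
which proves \eqref{kl}. With $f:=-\log p_{t+s}(x,\cdot)$ we have $H_s(y)=P_sf(y)-\KL(\mu_y^s\,|\,\mu_x^{t+s})$. The variable $P_sf(B_t)$ has mean $H_{t+s}(x)$ and, by \eqref{poin}, variance at most $3t\,q_{t+s}(x)$. This gives \eqref{H}.

Finally, $\E\langle Y,\n H_s\rangle=-\E\Delta H_s=-\E(q_s-\tr I_s)$. Hence the left hand side of \eqref{drift} is $q_t(x)-(2-\gamma)\E q_s(B_t)+2\,\E\tr I_s(B_t)$. By convexity of the Fisher information, $\E q_s(B_t)\ge q_{t+s}(x)$.
\end{proof}

\subsection{Height and speed}

Let $V$ be a sufficiently large absolute integer, and set
$$N:=\lceil V^{2/5}\rceil,\qquad w:=V^{7/20},\qquad\eta:=V^{-1/1000},\qquad\kappa:=1/100,\qquad D:=1000 .$$
The constants $C$ do not depend on $V$. We define the {\em height}, the {\em speed} and a pseudodistance by
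$$h:=H_1,\qquad v:=(H_{2N}-H_N)/N,\qquad\varrho(x,y):=W_1(\mu_x^{2N},\mu_y^{2N}).$$
For each $j$, the function $h$ is bounded and closed $\varrho$--balls are compact. The sets of {\em slow} and {\em very slow} points are
$$\cS:=\{v\le V\},\qquad\cD:=\{v\le V-w\}.$$
By \eqref{q}, if $x\notin\cD$ then $q_t(x)\ge V/2$ for $t\le N$. For $t\ge2N$ we always have $q_t(x)\le(1+o(1))\,v(x)$.

\begin{lem}\label{height}
\begin{itemize}
\item[(i)] For every $x$, $\ \PP\big(h(B_1)\le h(x)-V/4\big)\le CV^{-1/2}$.
\item[(ii)] If $x\notin\cD$, $\eta\le t\le4N$ and $\bar t:=\min(t,1)$, then $\PP\big(h(B_t)\le h(x)+V\bar t/4\big)\le C(V\bar t)^{-1/2}$.
\item[(iii)] If $v(x)\le2V$ and $t\le4N$, then $\E|v(B_t)-v_t|\le CV^{3/10}$, where
$$v_t:=\big(H_{t+2N}(x)-H_{t+N}(x)\big)/N\le v(x)+o(1).$$
\item[(iv)] $\E\varrho(B_t,x)$ is bounded in terms of $t$, $N$ and an upper bound for $v(x)$.
\end{itemize}
\end{lem}

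\begin{proof}
Let $b:=H_{t+1}(x)-H_1(x)\ge0$. By \eqref{H} and \eqref{q}, $\E|h(B_t)-h(x)-b|\le3\sqrt b+2\log(1+t)$. If $x\notin\cD$ then $b\ge V\bar t/2$. Markov's inequality gives (i) and (ii).

For (iii), apply \eqref{H} with $s=N$ and $s=2N$, noting that $t\,q_{t+N}(x)\le CNV$. For (iv), compare both $\mu_{B_t}^{2N}$ and $\mu_x^{2N}$ with $\mu_x^{t+2N}$, using \eqref{kl}, \eqref{conc} and \eqref{q}.
\end{proof}

\section{Linear analysis}\label{lin}

\subsection{A gradient estimate at fast points}

By \eqref{rank}, vector fields with bounded Bochner energy are almost parallel to the drift $Y$. A field with bounded divergence, on the other hand, is almost orthogonal to a large drift. The next lemma combines these two facts.

\begin{lem}\label{wedge}
Fix $x$ and $t$. Let $q=q_t(x)$, $e=e_t(x)$ and $\beta:=\PP(|Y|^2(B_t)<q/4)$. Let $J\ge0$ be a symmetric tensor field with $\tr J\le5$, and put $A:=\E(|\Div J|^2+Ric^+\!\cdot J)(B_t)$. Then
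$$\E\tr J(B_t)\le C\Big(\beta+\sqrt{A/q}+\sqrt e/q+(A+e/q)/K\Big).$$
\end{lem}

\begin{proof}
Integrating by parts, $\E J(Y,Y)=-\E(\langle\Div J,Y\rangle+J\cdot\n Y)\le\sqrt{Aq}+5\sqrt e$. Now divide the second inequality in \eqref{rank} by $|Y|^2$ and integrate over $\{|Y|^2\ge q/4\}$.
\end{proof}

\begin{pro}\label{gain}
Let $F\in W^{2,2}_{loc}(X)$ satisfy $|\n F|\le2$ and $|\Delta F|\le2$. Then $|\n F|\le\eta$ on $X\setminus\cD$.
\end{pro}

By \eqref{poin}, this applies to $F=Gf$ for every real Borel function with $|f|\le1$.

\begin{proof}
Let $x\notin\cD$ and $\tau:=V^{-1/10}$. We first select a time interval on which $q_t(x)$ is almost constant. Put $Q(t):=e^{-2\delta t}q_t(x)$ and $s(t):=\max(Q(t)^{-1/4},t_*)$. On $[\tau/4,\tau]$ we have $V/3\le Q\le Cn/\tau$.

Starting from $t=\tau$, replace $t$ by $t-4s(t)$ as long as $Q(t-4s(t))>(1+\tau)Q(t)$. The values of $Q$ grow geometrically. Hence the total displacement is at most
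$$C\tau^{-1}\big(V^{-1/4}+t_*\log n\big)<\tau/4,$$
and the procedure stops. We obtain $q\ge V/3$, $s=\max(q^{-1/4},t_*)$ and an interval $[t_1,t_1+4s]\subset[\tau/2,\tau]$ on which $q_t(x)=(1+O(\tau))q$.

Let $t\in[t_1,t_1+s]$. By \eqref{q}, $q_s\ge(1-o(1))(H_{2s}-H_s)/s$. Therefore \eqref{H} gives $q_s(B_t)\ge3q/4$, except with probability $C\sqrt q/(sq)\le Cq^{-1/4}$. The right hand side of \eqref{drift} is at most $C\tau q$. So, except with probability $C\tau$, we have $|\n H_s|^2\ge q/2$ and $|Y+\n H_s|\le\sqrt q/10$ at $B_t$. In the notation of Lemma \ref{wedge}, $\beta\le C\tau$.

Let $F_t:=P_{\tau-t}F$ and $J:=\n F_t\otimes\n F_t$, so that $|\Div J|\le C(1+|\n^2F_t|)$. By \eqref{boch} and the formula for $\partial_tq_t$, there is $t\in[t_1,t_1+s]$ with $A\le C/s$ and $e\le Cq/s$. Lemma \ref{wedge} yields
$$\E|\n F_t|^2(B_t)\le C\big(\tau+(sq)^{-1/2}+(Ks)^{-1}\big)\le C\tau .$$
By \eqref{poin}, $|\n P_\tau F|(x)\le C\sqrt\tau$. The gradient of $P_\tau F-F=\int_0^\tau P_r\Delta F\,dr$ is also at most $C\sqrt\tau$. Since $C\sqrt\tau\le\eta$, we are done.
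\end{proof}

\subsection{Steady trajectories}

We show next that the trajectories along which the speed is almost constant form a discrete family. Fix a probability density $\varpi$ which is the square of a smooth function supported in $[1,2]$, and set
$$\nu_y^a:=\int\varpi(b)\,\mu_y^{a+b}\,db .$$
Notice that $\|\nu_y^a-\nu_y^{a'}\|\le C|a-a'|$. The {\em level} of a point $y$ is the number $c\in4DV\,\mathbb Z$ with $c-4DV\le h(y)<c$. Let $a(y)>1$ be defined by $H_{a(y)}(y)=c$, and put $\omega_y:=\nu_y^{a(y)}$. Finally let $s_0:=V^{1/50}$.

\begin{df}
A measure $\omega=\nu_x^{T}$ is {\em steady of level} $c\in4DV\,\mathbb Z$ if $H_T(x)=c$, the interval $[T-s_0,T+2s_0]$ is contained in $[2N,4N]$, and on this interval $q_t(x)$ takes values in $[V/2,2V]$ with oscillation at most $1/s_0$.
\end{df}

\begin{lem}\label{forward}
Let $\omega=\nu_x^T$ be steady of level $c$, and let $T-D-1\le t\le T-2$. With probability at least $1-\eta$, the point $y=B_t$ has level $c$ and satisfies
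$$\|\nu_y^{T-t}-\omega\|\le\eta,\qquad\|\omega_y-\omega\|\le\eta .$$
\end{lem}

\begin{proof}
For $r\le T-1$, let $\rho$ be the density of $\nu_y^{T-r}$ and let $J_r$ be its Fisher tensor. By convexity and Lemma \ref{entropy}, $\tr J_r\le2$. We have
$$\Div J_r=\int\big(\Delta\rho+\rho\,\n^2\log\rho\big)\n\log\rho,\qquad\int(\Delta\rho)^2/\rho\le\int\varpi'^2/\varpi\le C,$$
all derivatives of $\rho$ being taken in $y$. By \eqref{fisher} and steadiness, there is $r\in[t,t+1]$ at which $A\le C$ and $e\le1$, in the notation of Lemma \ref{wedge}. By \eqref{poin}, $\operatorname{Var}|Y|\le CN$, so $\beta\le CN/V$. Thus $\E\tr J_r(B_r)\le CV^{-1/2}$.

By \eqref{fisher}, the same bound holds at all earlier times, and
$$\E\KL(\nu_{B_t}^{T-t}\,|\,\omega)=\int_0^t\E\tr J_r(B_r)\,dr\le CNV^{-1/2}\le CV^{-1/10}.$$
Pinsker's and Markov's inequalities give $\|\nu_y^{T-t}-\omega\|\le\eta/2$, except with probability $\eta/2$.

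By \eqref{H}, $\E|H_b(B_t)-H_{t+b}(x)|\le CV^{7/10}$ for $1\le b\le D+2$. We use this with $b=1$, where $H_{t+1}(x)\in[c-2DV,c-V/2]$, and with $b=T-t\pm V^{-1/10}$. Except with probability $CV^{-1/5}$, it shows that $y$ has level $c$ and that $|a(y)-(T-t)|\le V^{-1/10}$.
\end{proof}

\begin{pro}\label{gap}
If $\omega$ and $\omega'$ are steady of the same level and $\|\omega-\omega'\|\le1/4$, then $\|\omega-\omega'\|\le2\eta$.
\end{pro}

\begin{proof}
Write $\omega=\nu_x^T$ and $\omega'=\nu_{x'}^{T'}$. For $r\in[-5,0]$, let $\rho$ and $\rho'$ be the densities of $\nu_x^{T+r}$ and $\nu_{x'}^{T'+r}$. They solve the heat equation on $X$. By \eqref{drift} and convexity,
$$\int\rho\,|\n\log\rho+\n H_{s_0}|^2\le C/s_0,$$
and the same holds for $\rho'$, with the same function $H_{s_0}$. Consider $\mathcal A(r):=\int2\rho\rho'/(\rho+\rho')$. It satisfies $1-\|\rho-\rho'\|\le\mathcal A\le1-\|\rho-\rho'\|^2$ and
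$$\mathcal A'(r)=4\int\frac{\rho^2\rho'^2}{(\rho+\rho')^3}\,|\n\log\rho-\n\log\rho'|^2\le C/s_0 .$$
Since $\mathcal A(0)\ge3/4$, we get $\|\nu_x^{T-5}-\nu_{x'}^{T'-5}\|\le0.6$.

By Lemma \ref{forward}, the first of these measures gives mass at least $1-\eta$ to $\{y:\|\omega_y-\omega\|\le\eta\}$. The second does the same for $\omega'$. The two sets therefore intersect.
\end{proof}

Thus $\|\omega-\omega'\|\le1/4$ is an equivalence relation on the steady measures of a given level. Its countably many classes have diameter at most $2\eta$ and mutual distance at least $1/4$. We call them {\em steady classes}.

\subsection{A harmonic function and its neck}

The following lemma is the only place where we use that $\pi_1(M)$ is not virtually free, beyond its being infinite.

\begin{lem}\label{harm}
There are a harmonic function $u$ on $X$ and a point $z$, with $u(z)=0$ and $|\n u|\le|\n u|(z)=1$, such that
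\begin{equation}\label{flux}
\int_X\langle\n u,\n f\rangle=0\quad\hbox{for every $f\in C^1(X)$ whose gradient has compact support.}
\end{equation}
\end{lem}

\begin{proof}
Here $M$ is fixed and bounds may depend on it. By Dunwoody's theorem \cite{dun}, $\pi_1(M)$ acts cocompactly on a tree, with finite edge stabilizers and finitely generated vertex stabilizers which are finite or one--ended. If all were finite, the group would be virtually free \cite{kps}. So some vertex $o$ has a one--ended stabilizer $\Lambda$.

Take an equivariant piecewise linear map from $X$ to the tree, whose image contains $o$. Let $\Omega_0$ be the preimage of the closed ball of radius $1/2$ about $o$. Then $\Lambda$ acts cocompactly on $\Omega_0$. The boundary of each component of $X\setminus\Omega_0$ lies in the preimage of the midpoint of an edge, and so has diameter at most some $d_0$. Enlarge $d_0$ so that any two points of $\Omega_0$ are joined by a chain in $\Omega_0$ with steps at most $d_0$. Exhaust $X$ by smooth connected $\Lambda$--invariant and $\Lambda$--cocompact domains $\Omega_i\supset\Omega_0$. Each of them has one end.

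Let $G_\lambda(x,y)$ be the Neumann kernel of $(\lambda-\Delta)^{-1}$ on $\Omega_i$. As $\lambda\to0$,
$$\int|\n_xG_\lambda(x,y)|\,dx\ \ge\ \lambda\int G_\lambda(x,y)\,d(x,y)\,dx\ \longrightarrow\ \infty .$$
Integrating in $y$ over a fundamental domain and using invariance, we get $\sup_x\int|\n_xG_\lambda(x,y)|\,dy\to\infty$. So there are functions $G_\lambda f$ with $|f|\le1$, hence with Laplacian bounded by $2$, whose Lipschitz constants diverge. We normalize them, translate by $\Lambda$, subtract constants and pass to a limit. This gives a nonconstant Lipschitz harmonic function $u_i$ on $\Omega_i$, with Neumann boundary condition. Since $\Omega_i$ has one end, $u_i$ satisfies \eqref{flux} whenever $\n f$ has compact support in $\Omega_i$.

The components of $\Omega_i\setminus\Omega_0$ are bounded. By the maximum principle, on each of them $u_i$ stays within the range of its boundary values on $\Omega_0$. We may therefore rescale so that
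$$\sup\{|u_i(x)-u_i(y)|:\ x,y\in\Omega_0,\ d(x,y)\le d_0\}=1,$$
and then the oscillation of $u_i$ on unit balls is bounded independently of $i$. After translating and subtracting constants, the $u_i$ subconverge to a nonconstant Lipschitz harmonic function on $X$ satisfying \eqref{flux}. A suitable limit of its translates under $\pi_1(M)$ attains the supremum of its gradient.
\end{proof}

Since $P_tu=u$, we have $|u(x)-u(y)|\le\varrho(x,y)$. From \eqref{poin} and Proposition \ref{gain} we get, for every starting point $y$,
\begin{equation}\label{flat}
\E\big(1-|\n u|\big)(B_t)\le1-|\n u|(y)+\delta t,\qquad\{|\n u|>\eta\}\subset\cD .
\end{equation}
The next statement says that the points of bounded speed near $z$ form a neck with coordinate $u$.

\begin{pro}\label{neck}
There is $C_0=C_0(V)$ such that, for every $r>0$ and all sufficiently large $j$,
$$v(y)\le V^5\quad\hbox{and}\quad\varrho(y,z)\le r\qquad\Longrightarrow\qquad\varrho(y,z)\le|u(y)|+C_0 .$$
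\end{pro}

\begin{proof}
Put $s:=2N+1$ and $T:=100s$. Let $B_t$ start at $z$ and let $W_t:=u(B_t)$. By \eqref{boch} and \eqref{flat},
\begin{equation}\label{split}
\E\int_0^{s+T}\big(|\n^2u|^2+Ric^+(\n u,\n u)+1-|\n u|^2\big)(B_t)\,dt=o(1).
\end{equation}
Thus $W_s$ converges, with all its moments, to a Gaussian of variance $2s$. Let $\phi=\phi_j$ be $1$--Lipschitz with $P_{s+T}\phi(z)=0$. We claim that, along a subsequence, there is a $1$--Lipschitz function $f:\mathbb R\to\mathbb R$ such that
\begin{equation}\label{fu}
P_T\phi-f(u)\to0\quad\hbox{in }L^2(\mu_z^s).
\end{equation}

Fix an integer $\ell\ge2$ and put $b:=T/\ell$. Define $\phi^0:=\phi$ and $\phi^{i+1}:=\langle\n P_b\phi^i,\n u\rangle$. By \eqref{poin}, $|\phi^i|\le(1+o(1))\,b^{-(i-1)/2}$ for $i\ge1$. For $t\le s$ and $i\le\ell$, consider the martingales $F_i(t):=(P_{s+T-ib-t}\,\phi^i)(B_t)$.

Fix $i<\ell$ and let $\Phi:=P_{s+T-ib-t}\,\phi^i$ for $t\le s+T-(i+1)b$. Its gradient is bounded independently of $j$. By \eqref{boch}, so is $\E\int(|\n^2\Phi|^2+Ric^+(\n\Phi,\n\Phi))\,dt$. The function $a:=\langle\n\Phi,\n u\rangle$ has final value $\phi^{i+1}$ and satisfies
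$$(\partial_t+\Delta)a=2\langle\n^2\Phi,\n^2u\rangle+2Ric(\n\Phi,\n u).$$
By \eqref{split}, the right hand side tends to zero in $L^1(dt\otimes\mu_z^t)$. Hence the bounded variables $a(B_t,t)-F_{i+1}(t)$ tend to zero in $L^2$. By \eqref{rank} and \eqref{split}, also $\n\Phi-a\n u\to0$ in $L^2(dt\otimes\mu_z^t)$. It\^o's formula now gives
$$F_i(t)=F_i(0)+\int_0^tF_{i+1}\,dW+o(1)\quad\hbox{in }L^2.$$

We iterate this identity. The $i$--fold iterated integral of $dW$ is a Hermite polynomial in $W_s$ and $\langle W\rangle_s$, and its derivative in $W_s$ is the $(i-1)$--fold one. Moreover $\langle W\rangle_s\to2s$. Since $d\langle W\rangle\le2\,dt$, the remainders in the expansions of $F_0(s)$ and $F_1(s)$ have $L^2$--norm at most $\varepsilon_\ell:=C\sqrt T\,(2es/T)^{\ell/2}$.

Pass to a subsequence along which all the numbers $F_i(0)$ converge. We obtain polynomials $f_\ell$ such that
$$\limsup_{j\to\infty}\Big(\|F_0(s)-f_\ell(W_s)\|_{L^2}+\|F_1(s)-f_\ell'(W_s)\|_{L^2}\Big)\le2\varepsilon_\ell .$$
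Here $F_0(s)=P_T\phi(B_s)$ does not depend on $\ell$, $|F_1|\le1+o(1)$, and $\varepsilon_\ell\to0$. So the $f_\ell$ converge in Gaussian $L^2$ to a $1$--Lipschitz function, and \eqref{fu} follows.

Now let $y=y_j$ be as in the statement. By \eqref{contig}, $P_T\phi-f(u)\to0$ in $\mu_y^s$--probability. This function is $3$--Lipschitz, so by \eqref{poin} its mean under $\mu_y^s$ tends to zero as well. Therefore
$$|P_{s+T}\phi(y)-P_{s+T}\phi(z)|\le|u(y)|+2\sqrt{2s}+o(1).$$
Choosing for $\phi$ a Kantorovich potential, we get the same bound for $W_1(\mu_y^{s+T},\mu_z^{s+T})$. Since $v(y),v(z)\le V^5$, the last inequality in \eqref{q} completes the proof.
\end{proof}

\section{Nonlinear analysis}\label{nonlin}

\subsection{Extension of circle valued maps}

We regard $\Sp^1$ as the unit circle in $\mathbb C$, and we take $\arg$ in $(-\pi,\pi]$, with $\arg0:=0$.

\begin{pro}\label{ext}
Let $\Theta:X\to\Sp^1$ be a Borel map, equal to $1$ outside a compact set, such that
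\begin{equation}\label{theta}
\E|\Theta(B_t)-\Theta(x)|\le V^{-2}\qquad\hbox{whenever }v(x)\le2V\hbox{ and }t\le N.
\end{equation}
Then there is a Borel map $U:X\to\Sp^1$, equal to $\Theta$ on $\cS$ and to $1$ outside a compact set, such that $\Psi:=GU$ has the following properties.
\begin{itemize}
\item[(i)] $|\Psi|\ge3/4$ and $|\n\Psi|\le2\eta$ on $X$.
\item[(ii)] If $|\arg\Psi(x)|\ge\kappa/2$ and $G1_{\{\Theta\ne1\}}(x)\le\eta$, then $x\notin\cD$ and $\PP(|\arg\Psi(B_1)|\ge\kappa/2)\ge1-1/V$.
\end{itemize}
\end{pro}

\begin{proof}
Let $\chi_+$ and $\chi_-$ be the Lipschitz vector fields on $\mathbb R/2\pi\mathbb Z$ which point away from $\pm\pi/2$ and towards $0$, with
$$|\chi_\pm(\alpha)|=\min\big(\kappa,\ \operatorname{dist}(\alpha,0),\ \operatorname{dist}(\alpha,\pm\pi/2)\big).$$
Both equal $-\alpha$ for $|\alpha|\le\kappa$.

{\bf Step 1: definition of $U$.} We proceed by downward induction over the finitely many slabs $\{m\le h<m+1\}$, $m\in\mathbb Z$. Assume that $U$ is defined on $\{h\ge m+1\}$. In each steady class of level $c\ge m+1$ we fix a representative $\omega_0$, and we form
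$$\zeta:=\int G\big(U\overline\Theta\,1_{\{h\ge c\}}\big)\,d\omega_0 .$$
We give the class the sign $+$ if $\operatorname{Im}\zeta\le0$, and the sign $-$ otherwise. Thus the repelling point of the chosen field is at distance at least $\pi/2$ from $\arg\zeta$.

Let $y$ be in the slab. By Proposition \ref{gap}, $\omega_y$ is within $1/10$ of at most one steady class of the level of $y$. Let $\varsigma(y)$ be the sign of that class, or $+$ if there is none. If $y\in\cS$ we put $U(y):=\Theta(y)$. Otherwise we put
$$U(y):=\Theta(y)\,e^{i(\alpha+\chi_{\varsigma(y)}(\alpha))},\qquad\alpha:=\arg\big(\Psi^+(y)\overline{\Theta(y)}\big),\qquad\Psi^+(y):=G\big(U1_{\{h\ge m+1\}}\big)(y).$$
By Lemma \ref{height}(ii), $G1_{\{h<m+1\}}(y)\le C\eta$ for $y\notin\cD$. In particular $\Psi^+=\Psi+O(\eta)$ there. Since $\alpha+\chi_\pm(\alpha)=0$ for $|\alpha|\le\kappa$, induction shows that $U=1$ outside a compact set.

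{\bf Step 2: the gradient bound.} If $x\in\cD$, then \eqref{theta} and Lemma \ref{height}(iii) give $\E|U(B_t)-\Theta(x)|^2\le CV^{-1/20}$ for $t\le N$. By \eqref{poin},
\begin{equation}\label{deep}
|\Psi-\Theta|+|\Psi-G\Theta|+|\n\Psi|\le\eta\qquad\hbox{on }\cD .
\end{equation}
Outside $\cD$ we apply Proposition \ref{gain} to the real and imaginary parts of $\Psi$. Thus $|\n\Psi|\le2\eta$ on $X$.

{\bf Step 3: an ordinary differential equation.} Put $\varphi:=\arg(\Psi\overline\Theta)$. Call a point $y$ {\em good} if $|\Psi(y)|\ge3/4$ and, in case $y\in\cS$, also $|\varphi(y)|<\kappa/2$. The points of $\cD$ are good. At every good point, slow or not,
$$U=\Theta\,e^{i(\varphi+\chi_\varsigma(\varphi))}+O(\eta).$$
Call $y$ {\em regular} if $y\notin\cD$ and all points of height at least $h(y)+1$ are good.

Let $y$ be regular, let $B_t$ start at $y$, and put $\psi(t):=\E\Psi(B_t)$ for $t\le D+4$. Then $\psi'=\psi-\E U(B_t)$. By \eqref{poin}, $\E|\Psi(B_t)-\psi(t)|\le C\eta$. By Lemma \ref{height}(ii), for $t\ge\eta$ the point $B_t$ is good with probability at least $1-\eta$. Hence $0.7\le|\psi|\le1$ on $[0,D+4]$, and for $t\ge\eta$
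\begin{equation}\label{ode}
\psi'=\psi-\frac\psi{|\psi|}\,\E\exp\Big(i\,\chi_{\varsigma(B_t)}\big(\arg(\psi\,\overline{\Theta(B_t)})\big)\Big)+O(\eta).
\end{equation}
In particular $|\psi|'\le|\psi|-\cos\kappa+C\eta$. Integrating backwards from $t=1$, we obtain
\begin{equation}\label{mod}
|\Psi(y)|\ge3/4\qquad\hbox{at every regular point }y.
\end{equation}

Suppose moreover that $\int_0^{t_1}\E|\Theta(B_t)-\Theta_0|\,dt\le C\eta$ for some $\Theta_0\in\Sp^1$ and $t_1\le D+4$. Then $\alpha(t):=\arg(\psi(t)\overline\Theta_0)$ satisfies, in $\mathbb R/2\pi\mathbb Z$,
\begin{equation}\label{angle}
\alpha'=-|\psi|^{-1}\,\E\sin\chi_{\varsigma(B_t)}(\alpha)+\epsilon(t),\qquad\int_0^{t_1}|\epsilon|\le C\eta .
\end{equation}
Take $t_1=1$. Both fields point towards $0$ on $[-1,1]$, so $|\alpha(0)|\ge\kappa/2$ implies $|\alpha(1)|\ge0.9\,\kappa$. Since $\Psi$ is $2\eta$--Lipschitz, \eqref{conc} then gives
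\begin{equation}\label{step}
|\alpha(0)|\ge\kappa/2\qquad\Longrightarrow\qquad\PP\big(|\arg(\Psi(B_1)\overline\Theta_0)|\ge3\kappa/4\big)\ge1-1/V.
\end{equation}

{\bf Step 4: all points are good.} Otherwise, choose a bad point $x$ such that every bad point has height less than $h(x)+1$. Every $y\notin\cD$ with $h(y)\ge h(x)$ is regular, and this includes $x$. By \eqref{mod}, we must have $x\in\cS$ and $|\varphi(x)|\ge\kappa/2$. Let
$$\mathcal E:=\{y:\ h(y)\ge h(x),\ v(y)\le2V,\ |\varphi(y)|\ge\kappa/2\}.$$
By \eqref{deep}, $\mathcal E\cap\cD=\emptyset$, so the points of $\mathcal E$ are regular.

Let $B_t$ start at $x$, and let $i\le4N$ be a positive integer. By Lemma \ref{height}, the first two conditions defining $\mathcal E$ fail at $B_i$ with probability at most $CV^{-1/2}$. Given $B_{i-1}\in\mathcal E$, the third fails with probability at most $C/V$, by \eqref{step} and \eqref{theta}. Since $CNV^{-1/2}\le\eta$,
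\begin{equation}\label{stay}
\PP\big(B_i\in\mathcal E\hbox{ for all integers }0\le i\le4N\big)\ge1-\eta .
\end{equation}

If $q_{4N}(x)\le V-2w$, Lemma \ref{height}(iii) would give $B_{4N}\in\cD$ with probability at least $1-\eta$, against \eqref{stay}. Hence, by \eqref{q}, on $[2N,4N]$ the function $q_t(x)$ is within $o(1)$ of a nonincreasing function with values in $[V-2w,V]$. On some subinterval of length $4s_0$ its oscillation is therefore at most $Cws_0/N\le1/s_0$. On the second quarter of this subinterval, $H_t(x)$ increases by more than $4DV$. So there is a time $T$ for which $\omega:=\nu_x^T$ is steady. Let $c$ be its level, and let $\zeta$ and $\varsigma_0$ be the number and the sign attached to its class.

Choose an integer $t_0$ with $D':=T-t_0\in[D,D+1]$. By Lemma \ref{forward}, $\varsigma(B_t)=\varsigma_0$ with probability at least $1-\eta$ for each $t\in[t_0,T-2]$. By the same lemma, \eqref{stay} and the Markov property, we can select a value $y\in\mathcal E$ of $B_{t_0}$ such that
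$$\|\nu_y^{D'}-\omega\|\le\eta,\qquad\int_0^{D'-2}\mu_y^t\{\varsigma\ne\varsigma_0\}\,dt\le C\eta .$$
We apply Step 3 at $y$, with $\Theta_0=\Theta(y)$. By \eqref{H}, $\mu_x^t\{h<c\}\le\eta$ for $T+1\le t\le T+s_0$. Together with $\|\omega-\omega_0\|\le2\eta$ and \eqref{theta}, this yields
$$\zeta=\overline\Theta_0\int\varpi(b)\,\psi(D'+b)\,db+O(\eta).$$
By \eqref{angle}, $\alpha$ varies by less than $0.1$ on $[D'-2,D'+2]$. By the choice of $\varsigma_0$, the angle $\alpha(D'-2)$ is thus at distance at least $1$ from the repelling point of $\chi_{\varsigma_0}$.

Now read \eqref{angle} backwards from $D'-2$ to $0$. Up to an error $O(\eta)$ in $L^1$, the angle $\alpha$ follows the field $|\psi|^{-1}\sin\chi_{\varsigma_0}$. It moves away from the repelling point at rate at least $\sin\kappa$ until it reaches $[-\kappa,\kappa]$, and then decays exponentially. As $D=1000$, we get $|\varphi(y)|=|\alpha(0)|<\kappa/4$. This contradicts $y\in\mathcal E$.

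So all points are good, which proves (i), and every point outside $\cD$ is regular. Property (ii) follows from \eqref{deep}, and from \eqref{step} with $\Theta_0=1$.
\end{proof}

\subsection{The flux argument}

By Lemma \ref{height}, there is $C_1=C_1(V)$ with the following property. If $v(x)\le2V$ and $t\le N$, then $v(B_t)\le V^5$ and $\varrho(B_t,x)\le C_1$, except with probability $V^{-3}$. Fix a large $L\ge10V^2C_1$ and put
$$E(r):=e^{i\pi(1+r/L)}\quad\hbox{for }|r|\le L,\qquad E(r):=1\quad\hbox{for }|r|\ge L.$$
Define $\Theta:=E(u)$ on $\{v\le V^5,\ \varrho(\cdot,z)\le L+C_0\}$, and $\Theta:=1$ elsewhere. By Proposition \ref{neck}, there is a sequence $r_j\to\infty$ such that
\begin{equation}\label{TE}
\Theta=E(u)\qquad\hbox{on }\{v\le V^5,\ \varrho(\cdot,z)\le2r_j\}.
\end{equation}
Hence the left hand side of \eqref{theta} is at most $\pi C_1/L+2V^{-3}\le V^{-2}$. Let $U$ and $\Psi$ be given by Proposition \ref{ext}.

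Since $X$ is simply connected, $\Psi=|\Psi|e^{i\theta}$ with $\theta\in C^1(X)$ and $|\n\theta|\le1$. Let $\xi:\mathbb R\to[0,1]$ be smooth and $2\pi$--periodic, equal to $1$ within $0.05$ of $\pi+2\pi\mathbb Z$ and supported within $0.1$ of this set. As $\Psi\to1$ at infinity, the set $\cW:=\{|\arg\Psi|\ge\kappa/2\}$ is compact, and it contains the support of $\xi(\theta)$. Applying \eqref{flux} to a primitive of $\xi$ composed with $\theta$, we get
\begin{equation}\label{zero}
\int_{\cW}\xi(\theta)\,\langle\n\theta,\n u\rangle=0 .
\end{equation}
We will show that this integral is positive. For a large constant $r_0$, independent of $j$, let
$$\cF:=\{|\n u|\ge1-\delta^{1/2},\ \varrho(\cdot,z)\le r_0\},\qquad\cF':=\{|\n u|\ge1-\delta^{1/4},\ \varrho(\cdot,z)\le r_j\}.$$
Notice that $0<\vol\cF<\infty$. From \eqref{flat}, \eqref{TE} and Lemma \ref{height}(iv) we obtain, for bounded $t$:
\begin{itemize}
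\item[(a)] starting in $\cF$, we have $B_t\in\cF'$ with probability $1-o(1)$;
\item[(b)] starting in $\cF'$, we have $B_t\in\cD$ and $U(B_t)=E(u(B_t))$ with probability $1-o(1)$;
\item[(c)] starting in $\{\Theta\ne1\}$, we have $B_{2N+1}\in\cF$ with probability at least $1/2$.
\end{itemize}
For (c) we also use \eqref{contig} to compare with the diffusion started at $z$. This fixes $r_0$.

{\bf The contribution of $\cF'$.} Let $y\in\cF'$ with $\xi(\theta(y))\ne0$. By (b), $\Psi(y)=E(u(y))+O(1/L)$, so $|u(y)|\le L/10$. The function $Z:=e^{i\pi(1+u/L)}$ has $|\Delta Z|\le\pi^2/L^2$. Hence $GZ-Z=G\Delta Z$ is $O(L^{-2})$, together with its gradient. By (b), \eqref{conc} and \eqref{poin}, the same is true of $G(U-Z)$ at $y$. Therefore
$$\langle\n\theta,\n u\rangle(y)=\pi|\n u|^2/L+O(L^{-2})\ge3/L .$$
Moreover $\xi(\theta)=1$ on $\mathcal C:=\cF'\cap\{|u|\le L/100\}$.

Starting at $y\in\cF$, the variable $u(B_1)-u(y)$ is asymptotically Gaussian of variance $2$, and $|u(y)|\le r_0$. By (a), $B_1\in\mathcal C$ with probability at least some $c_0>0$ independent of $j$. Since $P_1$ preserves the volume, $\vol\mathcal C\ge c_0\vol\cF$. So $\cF'$ contributes at least $(3c_0/L)\vol\cF$ to \eqref{zero}.

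{\bf The contribution of $\cW\setminus\cF'$.} Split $\cW$ into $\cW_0:=\cW\cap\{G1_{\{\Theta\ne1\}}>\eta\}$ and $\cW_1:=\cW\setminus\cW_0$. By (c), the symmetric Markov kernel $\Pi:=GP_{2N+1}$ sends each point of $\cW_0$ into $\cF$ with probability at least $\eta/2$. Thus $\vol A\le(2/\eta)\int_\cF\Pi(y,A)\,dy$ for every Borel set $A\subset\cW_0$. Using (a), we get
$$\vol\cW_0\le(2/\eta)\vol\cF,\qquad\vol(\cW_0\setminus\cF')=o(\vol\cF).$$
By Proposition \ref{ext}(ii) and Lemma \ref{height}(ii), each $x\in\cW_1$ lies outside $\cD$, and with probability at least $1/2$ we have both $B_1\in\cW$ and $h(B_1)\ge h(x)+V/4$. By the symmetry of $p_1$, Lemma \ref{height}(i) and (b),
$$\tfrac12\vol\cW_1\le\int_\cW\mu_y^1\big(\{h\le h(y)-V/4\}\setminus\cD\big)\,dy\le\eta\vol(\cW\setminus\cF')+o(\vol\cW).$$
Absorbing the terms in $\vol\cW_1$, we find $\vol\cW_1=o(\vol\cF)$. So $\cW\setminus\cF'$ contributes $o(\vol\cF)$ to \eqref{zero}.

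For large $j$ the integral in \eqref{zero} is therefore positive. This contradiction proves Theorem \ref{ricci}, and with it Theorem \ref{main}.\qed

\section{Obstructions to a stronger statement}\label{obstr}

{\bf Example 1: surface groups for $n-2k>\sqrt n$.} Let $\Sigma$ be a compact hyperbolic surface. The Schouten eigenvalues of $\Sigma\times\Sp^{n-2}$ are $\frac12(-1,-1,1,\dots,1)$. By the formula in the proof of Lemma \ref{cone}, $\sigma_i$ is a positive multiple of $(n-2i)^2-n$. So for $n-2k>\sqrt n$ the product metric is $k$--admissible, with constant scalar and $\sigma_k$--curvature. The exponent of $n$ in \eqref{hyp} is therefore optimal.

{\bf Example 2: nonabelian free groups under \eqref{hyp}.} Here constants are independent of $n$. On the unit sphere $(\Sp^3,g_0)$ choose four points $p_i$ and solutions of $-\Delta G_i=\delta_{p_i}-1/\vol\Sp^3$. For a small fixed $\varepsilon$, the function $\psi:=1+\varepsilon\sum G_i$ is positive and satisfies $\Delta\psi\le\psi$ away from the $p_i$. For $g_1:=\psi^2g_0$ and $f:=\log\psi$ one computes
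$$Ric_{g_1}+\n^2_{g_1}f=\big(2-\Delta\psi/\psi\big)\,g_0+|df|^2_{g_0}\,g_0-df\otimes df\ >\ 0 .$$
In the coordinate $t=-\log d(\cdot,p_i)$, the metric $g_1$ is a round cylinder and $f$ is $t$ plus a constant, up to errors $O(e^{-t})$.

Cut these errors off at $t=\log n$. Continue each cylinder for a length of order $n$, with $f=f(t)$ and $-C/n\le f''\le0$, until $f$ becomes constant. Then join the four ends in pairs. We obtain a compact $3$--manifold $(Q,g_1)$ whose fundamental group is free of rank two. On $Q$ we have $|\n f|+|\Delta f|\le C$ and $-C\le f\le Cn$. The eigenvalues of $Ric+\n^2f$ are bounded, the lowest is at least $-C/n$, and the other two are at least some $c_1>0$.

On $Q\times\Sp^{n-3}$ consider the metric
$$g:=g_1+a^2n\,e^{-2f/(n-3)}g_{\Sp^{n-3}}.$$
Its Ricci tensor along $Q$ is $Ric+\n^2f-df\otimes df/(n-3)$. Along the sphere it has the single eigenvalue
$$\lambda=\frac{n-4}{a^2n}\,e^{2f/(n-3)}+\frac{\Delta f-|\n f|^2}{n-3}.$$
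For a large constant $a$ and all large $n$, $\lambda$ lies between a positive constant and $c_1/2$. Hence $R_g=n\lambda+O(1)$, and $\max R_g/\min R_g\le C$.

Up to a positive factor, the Schouten eigenvalues of $g$ dominate $(-1-C/n,1,\dots,1)$. A vector $(x,1,\dots,1)$ belongs to $\Gamma_k^+$ exactly when $x>-1-(n-2k)/k$. So $g$ is $k$--admissible once $n-2k$ exceeds an absolute constant. If $n-2k$ stays bounded, $g$ satisfies \eqref{hyp} for large $n$.

Thus ``virtually free'' cannot be improved to ``virtually cyclic'' in Theorem \ref{main}. The same metrics show this for Theorem \ref{ricci}, even when $\lambda_2/\delta$ is of order $n$.

\end{document}
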